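# Nonnegative curvature from equal weights in three moves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lebedeva and Petrunin characterized Alexandrov spaces of curvature $\ge 0$ by one quadratic inequality on four points. We give a short proof directly from the definition, using no ultraproducts, geodesics, triangle comparison or extension theorems. We put three weights in the inequality and show that changing each weight once already gives a dense set of valid weights.

## 1. The theorem and what is new

Let $X$ be a length space, that is, a space with intrinsic metric. Write $|xy|$ for the distance. The model angle $\tilde\angle xpy\in[0,\pi]$ is defined by

$$|xy|^2=|px|^2+|py|^2-2\,|px|\,|py|\cos\tilde\angle xpy .$$

We set it equal to $0$ if $p=x$ or $p=y$, so this identity always holds.

We use the standard four-point definition [AKP, Chapter 8], which goes back to [BGP]. A complete length space is an *Alexandrov space with curvature $\ge0$* if all its quadruples satisfy

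$$\tilde\angle ypz+\tilde\angle zpx+\tilde\angle xpy\le 2\pi. \tag{A}$$

A quadruple with a repeated point satisfies (A) automatically, since one of the angles is $0$.

**Theorem** (Lebedeva–Petrunin [LP]). *A complete length space $X$ is an Alexandrov space with curvature $\ge 0$ if and only if all $p,x,y,z\in X$ satisfy*

$$|px|^2+|py|^2+|pz|^2\ \ge\ \tfrac13\left(|xy|^2+|yz|^2+|zx|^2\right). \tag{$*$}$$

### Previous proofs

The theorem is a counterpart of the Berg–Nikolaev characterization of CAT(0) spaces [BN], of which Sato [Sa] gave a short proof. I know of two proofs of the theorem.

The original proof [LP] is the shorter one. It derives a midpoint comparison from $(*)$ using an a priori estimate and a recursion. It is brief because it leaves three steps to existing theory.

1. The space is replaced by its ultraproduct, to obtain geodesics.
2. The midpoint comparison is known to imply (A). The standard proof of this passes through point-on-side comparison, monotonicity of model angles, angles between geodesics, the triangle inequality for these angles, and the sum of adjacent angles.
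3. The "only if" part is deduced from the generalized Kirszbraun theorem [LS]. The authors remark that a direct argument is also possible.

Lebedeva, Petrunin and Zolotov [LPZ, §5] extend the theorem to any single weighted version of $(*)$. They also pass to a geodesic space by an ultralimit. They obtain point-on-side comparison for one ratio, then for a dense set of ratios, and finally quote the equivalence of definitions [AKP, 8.14].

### What is new

The contribution is a proof that bypasses steps 1 and 2 and never leaves the family of weighted four-point inequalities.

Both earlier proofs apply an iteration to the four-point inequality in order to reach a triangle comparison. The new observation, Lemma 3, is that applying this iteration once to each of the three weights gives a dense set of weights. The law of cosines then yields both directions of the theorem, so step 3 disappears too.

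Lemmas 1 and 2 are known, and we prove both in full. The weighted inequalities and their relation to (A) are due to Lang–Schroeder [LS] and Sturm [St]; see also [Y, §3]. Lemma 2 is the Claim in [LPZ, §5], which develops the iterations of [Sa] and [LP]. There it is proved by a telescoping sum along a geodesic in the ultracompletion. Here it takes one intermediate point on a path.

Section 2 is the entire proof. Beyond elementary algebra, trigonometry and limits, it uses only the fact that the positive multiples of an irrational number are dense modulo $1$. It does not use completeness.

## 2. Proof

Call a triple of positive weights $(a,b,c)$ **good** if

$$Q:=(a+b+c)\left(a|px|^2+b|py|^2+c|pz|^2\right)-ab|xy|^2-bc|yz|^2-ca|zx|^2\ \ge\ 0$$

for all $p,x,y,z\in X$. Goodness is preserved by permuting the weights, by scaling them, and by passing to a limit with positive entries. Condition $(*)$ says exactly that $(1,1,1)$ is good.

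**Lemma 1.** *All quadruples satisfy* (A) *if and only if all triples are good.*

*Proof.* Fix a quadruple and let $\theta_1,\theta_2,\theta_3$ be the three angles in (A), in that order. Put $(u_1,u_2,u_3)=(a|px|,\,b|py|,\,c|pz|)$. By the definition of model angles,

$$Q=F(\theta):=u_1^2+u_2^2+u_3^2+2u_2u_3\cos\theta_1+2u_3u_1\cos\theta_2+2u_1u_2\cos\theta_3 .$$

If $\varphi_1,\varphi_2,\varphi_3\in[0,\pi]$ have sum $2\pi$, there are unit vectors $e_1,e_2,e_3$ in the plane such that $\varphi_i$ is the angle between the two vectors other than $e_i$. Then $F(\varphi)=|\sum u_ie_i|^2$.

If $\sum\theta_i\le2\pi$, increase the $\theta_i$ to such angles $\varphi_i$. This gives $Q\ge F(\varphi)\ge0$ for all weights.

If $\sum\theta_i>2\pi$, then all $\theta_i$ are positive, so $p\ne x,y,z$. Scale the angles down to sum $2\pi$, obtaining $0<\varphi_i<\theta_i\le\pi$. Choose the weights so that $u_i=\sin\varphi_i$. Then $\sum u_ie_i=0$, and so $Q<F(\varphi)=0$. ∎

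The **share** of a weight is that weight divided by $a+b+c$.

**Lemma 2 (the move).** *Let $n$ be a positive integer. In a good triple, keep two weights fixed and change the third so that its share $t$ becomes $t^n$. The new triple is good.*

*Proof.* We may assume that the fixed weights are $a,b$ and that $a+b=1$, so $t=c/(1+c)$. Fix $x,y$ and put

$$f(q)=a|qx|^2+b|qy|^2-ab|xy|^2 .$$

Then $Q=(1+c)f(p)+c(1+c)|pz|^2-cf(z)$. Hence $Q\ge0$ reads

$$f(z)\le\frac{f(p)}{t}+\frac{|pz|^2}{1-t}. \tag{$I_t$}$$

By induction, it suffices to show that if $(I_s)$ and $(I_t)$ hold for all $p,z$, with $s,t\in(0,1)$, then so does $(I_{st})$. For any point $q$,

$$f(z)\le\frac{f(q)}{s}+\frac{|qz|^2}{1-s}\le\frac{f(p)}{st}+\frac{|pq|^2}{s-st}+\frac{|qz|^2}{1-s}.$$

Join $p$ to $z$ by a path of length $L$, and let $q$ divide its length in the ratio $(s-st):(1-s)$. The last two terms then add up to at most $L^2/(1-st)$. Let $L\to|pz|$. ∎

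**Lemma 3 (three moves).** *If $(1,1,1)$ is good, then every triple is good.*

*Proof.* Fix positive $a,b,c$ with $a+b+c=1$. Since $\log_23$ is irrational, its positive multiples are dense modulo $1$. So there is a sequence of pairs of integers $m,n\to\infty$ with $m\log_23-n\to\log_2(2b/c)$, that is,

$$3^m/2^{n+1}\to b/c .$$

All limits below are taken along this sequence.

Move the third weight with exponent $m$, and then the second weight with exponent $n$:

$$(1,1,1)\ \longrightarrow\ (1,1,\gamma)\ \longrightarrow\ (1,\beta,\gamma),
\qquad \gamma=\frac{2}{3^m-1},\qquad \beta=\frac{1+\gamma}{(2+\gamma)^n-1}.$$

We have $\gamma\sim2\cdot3^{-m}=O(2^{-n})$. Thus $n\gamma\to0$, which gives $\beta\sim2^{-n}$. Therefore

$$\beta\to0,\qquad\gamma\to0,\qquad\beta/\gamma\to b/c .$$

The first weight now has share $\tau=1/(1+\beta+\gamma)\to1$. Let $k$ be the least positive integer with $\tau^k\le a$. Then $\tau a<\tau^k\le a$, so $\tau^k\to a$. Move the first weight with exponent $k$ and scale the sum to $1$. We obtain good triples

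$$\left(\tau^k,\ (1-\tau^k)\frac{\beta}{\beta+\gamma},\ (1-\tau^k)\frac{\gamma}{\beta+\gamma}\right)$$

that converge to $(a,b,c)$. Hence $(a,b,c)$ is good. ∎

**Proof of the theorem.** Condition $(*)$ says that $(1,1,1)$ is good. By Lemma 3, this holds if and only if all triples are good. By Lemma 1, that holds if and only if all quadruples satisfy (A). ∎

## 3. Two complements

Neither of these is needed for the theorem.

### Triangle comparison

Assume $(*)$, and let $a,b>0$ with $a+b=1$. Suppose that $p$ lies on a geodesic $[xy]$ and $|xp|=b|xy|$. Then $f(p)=0$, and letting $t\to0$ in $(I_t)$ gives

$$|pz|^2\ge a|zx|^2+b|zy|^2-ab|xy|^2 .$$

So point-on-side comparison also follows directly, without any equivalence of definitions.

For $a=b=\frac12$, Lemma 2 alone suffices: take $t=3^{-m}$. This case is the midpoint inequality at which the proof in [LP] stops. Thus Lemma 2 does the work of the estimate and recursion in [LP], while Lemmas 1 and 3 replace all the theory quoted there.

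### Unequal starting weights

Running the three moves twice removes the appeal to irrationality. It also recovers the nonnegative-curvature case of the proposition in [LPZ, §5].

**Proposition.** *In a length space, if one triple is good, then every triple is good.*

*Proof.* The last move in Lemma 3 proves the following statement.

> (V) Suppose a sequence of good triples $(1,\beta,\gamma)$ satisfies $\beta,\gamma\to0$ and $\beta/\gamma\to r\in(0,\infty)$. Then $(a,r,1)$ is good for every $a>0$.

If $(1,b,\gamma)$ is good, then by Lemma 2 so is $(1,\beta_n,\gamma)$, where

$$\beta_n=\beta_n(\gamma)=\frac{b}{1+\lambda+\dots+\lambda^{n-1}},\qquad \lambda=\frac{1+b+\gamma}{b}>1 .$$

Note that $\beta_1=b$, that $\beta_n\le b/n$, and that $\beta_{n+1}\ge\beta_n/(1+\lambda)$.

Scale the given good triple to $(1,b,c)$. By Lemma 2, $(1,b,\gamma)$ is good for a sequence $\gamma\to0$ with $\gamma<b$. For each such $\gamma$, take the least $n$ with $\beta_n\le\gamma$. Then $1/(1+\lambda)<\beta_n/\gamma\le1$. Since $\lambda$ stays bounded, a subsequence of these ratios converges to some $r>0$. By (V) and symmetry, $(1,r,\gamma)$ is good for *every* $\gamma>0$.

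Now use the formula for $\beta_n$ with $b=r$, and fix any $\rho>0$. The function $\beta_n(\gamma)$ is continuous, positive and at most $r/n$ on $[0,\infty)$. Hence $\beta_n(\gamma_n)=\rho\gamma_n$ for some $\gamma_n>0$, and both sides tend to $0$ as $n\to\infty$. By (V), $(a,\rho,1)$ is good for all $a>0$. Up to scaling, every triple has this form. ∎
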